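\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\mathrm{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

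\title[A short proof of vector mutual singularity]
{A Short Proof of the Aronszajn--Donoghue Theorem for Finite Rank Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liaw and Treil extended the Aronszajn--Donoghue theorem to perturbations of finite rank, with mutual singularity of scalar measures replaced by \emph{vector} mutual singularity of matrix-valued ones. We prove their theorem, form bounded perturbations included, from the spectral theorem, the Radon--Nikodym theorem and the Cauchy--Schwarz inequality. The proof uses no boundary values of analytic or harmonic functions, and no differentiation theorem for measures.

The idea is to bound the Hellinger measure of two matrix-valued measures by a multiple of the Lebesgue measure, one interval at a time. A few additional lines give the result for trace class perturbations.
\end{abstract}

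\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Aronszajn \cite{Aronszajn} and Donoghue \cite{Donoghue} discovered that a rank one perturbation moves all of the singular spectrum: the spectral measures of a vector $b$ for the operators $A$ and $A+\gamma(\,\cdot\,,b)b$, $\gamma\ne0$, have mutually singular singular parts. The usual proof locates these parts by the boundary values of Cauchy transforms, see \cite{Simon}.

In rank two the scalar spectral measures can already coincide. Some restrictions survive, such as Howland's bound \cite{Howland} on the multiplicity of the common singular spectrum. A full analogue was found by Liaw and Treil \cite[Theorem 6.2]{LT}. They showed that the matrix-valued spectral measures $\bM$ and $\bM^\Gamma$ of $A$ and $A+\bB\Gamma\bB^*$ satisfy $\bM_\s\perp\Gamma\bM^\Gamma_\s\Gamma$, in the sense that the two densities have orthogonal ranges; see Definition \ref{d:sing} and Theorem \ref{t:main} below.

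Their proof passes from a formula for the spectral representation to two weight estimates for the Cauchy transform, then to a matrix $A_2$ condition for Poisson extensions, and finally to non-tangential limits. Liaw, Martin and Treil \cite[Corollary 4.6]{LMT} proved a counterpart for Aleksandrov--Clark measures by a different method, which rests on Poltoratski's theorem \cite{Polt} about boundary values of normalized Cauchy transforms. Recently Liaw, Saksman and Treil \cite[Theorem 8.2]{LST} obtained a trace class version, in a paper whose tools include Poisson extensions and the operator $A_2$ condition.

The proof given here stays on the real line, and it is easiest to see in rank one. Let $\mu$, $\mu^\gamma$ be the two spectral measures, and let $f$, $g$ be the corresponding spectral projections of $b$ onto a bounded interval $J$. On these vectors the respective operators differ from multiplication by the midpoint of $J$ by at most $|J|/2$, so
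\[
|\gamma|\,\mu(J)\mu^\gamma(J)=|(A_\gamma g,f)-(g,Af)|\le |J|\,\bigl(\mu(J)\mu^\gamma(J)\bigr)^{1/2},
\]
where $A_\gamma$ is the perturbed operator. Thus the geometric mean of $\mu$ and $\mu^\gamma$ is at most $|\gamma|^{-1}$ times the Lebesgue measure, and the singular parts cannot overlap.

In higher rank such an estimate fails in most directions, but it holds along the eigenvectors of $\bM(J)$. These change with $J$. This does no harm, because we measure the overlap of the densities by a trace, and a trace can be computed in a different basis on each interval.

Several ingredients have a history. That an $A_2$ type bound is what separates the singular parts is the insight of \cite{LT}, see also \cite{LT09}; up to a constant, Lemma \ref{l:interval} below is a consequence of the $A_2$ condition found there. Replacing an operator by a scalar on a short spectral interval is familiar from the proof of the Weyl--von Neumann theorem \cite[Ch.~X, \S2]{Kato}. Testing mutual singularity by the Hellinger integral is classical \cite{Kakutani}; see \cite{JLW} for a recent use with spectral measures, in another problem. The contribution of this note is the direct proof of the interval estimate, and the use of a matrix Hellinger integral in place of boundary values.

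\subsection{Plan of the paper}
Section \ref{s:setup} fixes the notation. The main theorem is stated and proved in Section \ref{s:main}. Section \ref{s:trace} adapts the proof to trace class perturbations. Appendix \ref{s:form} recalls the standard construction of form bounded perturbations; it is not needed when $\bB$ is bounded.

\section{Finite rank perturbations}\label{s:setup}

Let $A$ be a self-adjoint operator, possibly unbounded, in a separable Hilbert space $\cH$. Given $\bB:\C^d\to\cH$ and a Hermitian $d\times d$ matrix $\Gamma$, put
\[
A_\Gamma=A+\bB\Gamma\bB^*.
\]
Then
\begin{equation}\label{e:Green}
(A_\Gamma g,f)-(g,Af)=(\Gamma\bB^*g,\bB^*f),\qquad f\in D(A),\ g\in D(A_\Gamma).
\end{equation}
This is the only relation between the two operators that we use.

As in \cite{LT}, the perturbation may also be \emph{form bounded}, which means that only $(\bI+|A|)^{-1/2}\bB$ is required to map $\C^d$ into $\cH$. The formulas of this section remain valid in that case (see Appendix \ref{s:form}), so Section \ref{s:main} covers it without change. We do not assume that $\Gamma$ is invertible or that $\Ran\bB$ is cyclic.

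\subsection{Matrix-valued spectral measures}
Let $\cE$ and $\cE^\Gamma$ be the projection-valued spectral measures of $A$ and $A_\Gamma$. For bounded Borel sets $E\subset\R$ define the positive semidefinite matrices
\begin{equation}\label{e:M}
\bM(E)=\bB^*\cE(E)\bB,\qquad \bM^\Gamma(E)=\bB^*\cE^\Gamma(E)\bB,\qquad \bN(E)=\Gamma\bM^\Gamma(E)\Gamma .
\end{equation}
The entries of $\bM$ and $\bN$ are absolutely continuous with respect to the Radon measure $\sigma=\tr\bM+\tr\bN$. By the Radon--Nikodym theorem
\[
\dd\bM=W\,\dd\sigma,\qquad \dd\bN=V\,\dd\sigma,
\]
where $W$ and $V$ are Borel functions with positive semidefinite values. The subscript $\s$ denotes the singular part with respect to the Lebesgue measure, so
\begin{equation}\label{e:sing}
\bM_\s=W\sigma_\s,\qquad \Gamma\bM^\Gamma_\s\Gamma=\bN_\s=V\sigma_\s .
\end{equation}

\section{Vector mutual singularity}\label{s:main}

\subsection{The Aronszajn--Donoghue theorem for matrix measures}

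\begin{defn}[{\cite[Definition 6.1]{LT}}]\label{d:sing}
Two matrix-valued measures $\bM_1$, $\bM_2$ are \emph{vector mutually singular}, written $\bM_1\perp\bM_2$, if
\[
\Pi\bM_1\Pi=\bO\qquad\text{and}\qquad(\bI-\Pi)\bM_2(\bI-\Pi)=\bO
\]
for some measurable function $\Pi$ on $\R$ with values in the orthogonal projections on $\C^d$. Here the products are formed pointwise with the densities.
\end{defn}

\begin{theo}[Liaw--Treil]\label{t:main}
The matrix-valued spectral measures of $A$ and $A_\Gamma$ satisfy
\[
\bM_\s\perp\Gamma\bM^\Gamma_\s\Gamma\qquad\text{and}\qquad \Gamma\bM_\s\Gamma\perp\bM^\Gamma_\s .
\]
\end{theo}

\subsection{The Hellinger measure}
Put
\[
h(x)=\tr\bigl(W(x)^{1/2}V(x)^{1/2}\bigr).
\]
For $d=1$ the measure $h\sigma$ is the usual Hellinger measure of $\bM$ and $\bN$. In general, if $u_j$ is an orthonormal eigenbasis of $W(x)$ with eigenvalues $w_j$, then $h(x)=\sum_j w_j^{1/2}(V(x)^{1/2}u_j,u_j)$. All terms are non-negative, and they all vanish only if $V(x)u_j=0$ whenever $w_j>0$. Hence
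\begin{equation}\label{e:h}
h(x)\ge0,\qquad\text{and}\qquad h(x)=0\ \Longrightarrow\ \Ran W(x)\perp\Ran V(x).
\end{equation}

\begin{theo}\label{t:Hell}
For every bounded interval $J$,
\[
\int_J h\,\dd\sigma\le d\cdot|J|.
\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{t:main} (assuming Theorem \ref{t:Hell})]
A Lebesgue null set can be covered by intervals of arbitrarily small total length, so $h\sigma$ is absolutely continuous. Therefore $h=0$ $\sigma_\s$-a.e. Let $\Pi(x)=\lim_{n}V(x)^{1/n}$ be the orthogonal projection onto $\Ran V(x)$; it is measurable in $x$. Then $(\bI-\Pi)V=\bO$, and $\Pi W=\bO$ $\sigma_\s$-a.e.\ by \eqref{e:h}. In view of \eqref{e:sing}, this is the first relation.

Identity \eqref{e:Green} is preserved when $A$ and $A_\Gamma$ are interchanged and $\Gamma$ is replaced by $-\Gamma$. The same argument thus gives the second relation.
\end{proof}

\subsection{The estimate on one interval}

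\begin{lem}\label{l:interval}
Let $J$ be a bounded interval, and let $\be$ be a unit eigenvector of $\bM(J)$. Then
\[
(\bM(J)\be,\be)^{1/2}\,(\bN(J)\be,\be)^{1/2}\le|J|.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:Hell}]
Let $\be_1,\dots,\be_d$ be an orthonormal eigenbasis of $\bM(J)$. Computing the trace in this basis, we get
\[
h=\sum_k(V^{1/2}\be_k,W^{1/2}\be_k)\le\sum_k(W\be_k,\be_k)^{1/2}(V\be_k,\be_k)^{1/2}.
\]
By the Cauchy--Schwarz inequality in $L^2(J,\sigma)$,
\begin{equation}\label{e:CS}
\int_J h\,\dd\sigma\le\sum_k(\bM(J)\be_k,\be_k)^{1/2}(\bN(J)\be_k,\be_k)^{1/2}.
\end{equation}
By Lemma \ref{l:interval}, each of the $d$ terms is at most $|J|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:interval}]
Put $f=\cE(J)\bB\be$ and $g=\cE^\Gamma(J)\bB\Gamma\be$. By \eqref{e:M},
\[
\|f\|^2=(\bM(J)\be,\be),\qquad \|g\|^2=(\bN(J)\be,\be),\qquad \Gamma\bB^*g=\bN(J)\be,
\]
and $\bB^*f=\bM(J)\be=\|f\|^2\be$ because $\be$ is a unit eigenvector. Let $c$ be the midpoint of $J$. By the spectral theorem $f\in D(A)$, $g\in D(A_\Gamma)$, and
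\[
\|(A-c)f\|\le\tfrac12|J|\,\|f\|,\qquad \|(A_\Gamma-c)g\|\le\tfrac12|J|\,\|g\|.
\]
So \eqref{e:Green} gives
\[
\|f\|^2\|g\|^2=(\Gamma\bB^*g,\bB^*f)=((A_\Gamma-c)g,f)-(g,(A-c)f)\le|J|\,\|f\|\,\|g\|.
\]
Hence $\|f\|\,\|g\|\le|J|$. This proves the lemma, and with it Theorem \ref{t:main}.
\end{proof}

\begin{rem*}
The choice of $\be$ matters. Take $\cH=\C^2$, $\bB=\bI$, $A=\diag(0,1)$ and $\Gamma=\diag(1,-1)$. For every short interval $J\ni0$ we have $\bM(J)=\diag(1,0)$ and $\bN(J)=\diag(0,1)$, so the inequality fails for $\be=2^{-1/2}(1,1)$. In this example $\tr\bM=\tr\bM^\Gamma$.
\end{rem*}

\section{Trace class perturbations}\label{s:trace}

Now replace $\C^d$ by a separable Hilbert space $\cK$. Let $\bB:\cK\to\cH$ be a Hilbert--Schmidt operator, and let $\Gamma=\Gamma^*$ be bounded on $\cK$. Every self-adjoint trace class operator $K$ can be written as $\bB\Gamma\bB^*$, with $\bB=|K|^{1/2}$ and $\Gamma=\operatorname{sign}K$.

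The measures \eqref{e:M} then have trace class values, and $\sigma$ is finite. We use the Radon--Nikodym theorem in the following form: a positive operator-valued measure whose total mass is of trace class is the weak integral of a weakly measurable positive operator function against its trace. See \cite[Corollary to Lemma 2.3]{Kuroda}, or \cite[Section 2]{LST} for a direct proof. This provides densities $W$, $V$ with respect to $\sigma$, and $\tr W+\tr V=1$ $\sigma$-a.e. Definition \ref{d:sing} carries over, with weakly measurable $\Pi$.

For the trace class theorem itself the credit goes to \cite{LST}; we only show that the method above reaches it.

\begin{theo}\label{t:trace}
Theorem \ref{t:main} holds for Hilbert--Schmidt $\bB$ and bounded self-adjoint $\Gamma$.
\end{theo}

\begin{proof}
Positive compact operators have orthonormal eigenbases, so \eqref{e:h}, \eqref{e:CS} and Lemma \ref{l:interval} hold with the same proofs. It suffices to show that $h\sigma$ is absolutely continuous. The proof of Theorem \ref{t:main} then applies, with $\Pi(x)$ the projection onto the closure of $\Ran V(x)$.

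Fix an orthogonal projection $P$ of finite rank $n$ in $\cK$, and consider the positive measure $\rho=\tr((\bI-P)\bM)$. For a bounded interval $J$ write the right side of \eqref{e:CS} as $\sum_k\sqrt{a_kb_k}$, where $a_k=(\bM(J)\be_k,\be_k)$ and $b_k=(\bN(J)\be_k,\be_k)$. Put $p_k=\|P\be_k\|^2\in[0,1]$. By Lemma \ref{l:interval},
\[
\sqrt{a_kb_k}\le p_k|J|+(1-p_k)\sqrt{a_kb_k}\le p_k|J|+\sqrt{(1-p_k)a_k}\,\sqrt{b_k}.
\]
We have $\sum_kp_k=n$ and $\sum_kb_k\le\sigma(J)$. Also $\sum_k(1-p_k)a_k=\rho(J)$, since $\bM(J)\be_k=a_k\be_k$. Therefore
\[
\int_Jh\,\dd\sigma\le n|J|+\rho(J)^{1/2}\sigma(J)^{1/2}.
\]
Let $S$ be a Borel set of zero Lebesgue measure, and cover it by disjoint open intervals of total length less than $\e$. Summing over these intervals and using the Cauchy--Schwarz inequality, we get
\[
\int_Sh\,\dd\sigma\le n\e+\rho(\R)^{1/2}\sigma(\R)^{1/2}.
\]
Let $\e\to0$, and then let $P$ increase to $\bI$. Since $\rho(\R)=\tr((\bI-P)\bB^*\bB)\to0$, the integral vanishes.
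\end{proof}

\appendix
\section{Form bounded perturbations}\label{s:form}

For completeness we check that Section \ref{s:setup} applies to form bounded perturbations, and that \eqref{e:M} gives the same measures as the definition by resolvents in \cite{LT}. Nothing here is new. The operator $A$ need not be semibounded.

\subsection{The perturbed operator}
Let $\cH_+\subset\cH\subset\cH_-$ be the spaces with norms $\|(\bI+|A|)^{\pm1/2}f\|$, dual to each other through the inner product of $\cH$. Form boundedness says that $\bB$ maps $\C^d$ into $\cH_-$, so $\bB^*$ maps $\cH_+$ into $\C^d$. For non-real $z$ the operator $A-z$ extends to an isomorphism $\cH_+\to\cH_-$. Its finite rank perturbation
\[
T_z=A+\bB\Gamma\bB^*-z:\cH_+\to\cH_-
\]
is injective, because $\im(T_zg,g)=-\im z\,\|g\|^2$. By the Fredholm alternative $T_z$ is an isomorphism too.

The operator $A_\Gamma$ is the restriction of $A+\bB\Gamma\bB^*$ to those $g\in\cH_+$ whose image lies in $\cH$. It is symmetric and $\Ran(A_\Gamma\pm i)=\cH$, so it is self-adjoint. Its resolvent is the restriction of $T_z^{-1}$ to $\cH$. Since $D(A)$ and $D(A_\Gamma)$ lie in $\cH_+$, identity \eqref{e:Green} follows at once.

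\subsection{The spectral measures}
Put $C=T_i^{-1}\bB:\C^d\to\cH$. For $g\in D(A_\Gamma)$ and $\be\in\C^d$,
\[
(\bB^*g,\be)=(g,T_iC\be)=((A_\Gamma+i)g,C\be).
\]
Thus, for a bounded Borel set $E$, the operator $\bB^*\cE^\Gamma(E)$ is bounded on $\cH$. By $\cE^\Gamma(E)\bB$ we mean its adjoint $(A_\Gamma-i)\cE^\Gamma(E)C$, whose range lies in $\Ran\cE^\Gamma(E)\subset D(A_\Gamma)$. Formula \eqref{e:M} now makes sense, and
\[
(\bM^\Gamma(E)\be,\be)=\|\cE^\Gamma(E)\bB\be\|^2=\int_E|t-i|^2\,\dd(\cE^\Gamma(t)C\be,C\be).
\]
The case $\Gamma=\bO$ gives the same statements for $\bM$.

In \cite{LT} the measure $\bM^\Gamma$ is defined as the one whose Cauchy transform is $F_\Gamma(z)=\bB^*T_z^{-1}\bB$. Let $u=T_z^{-1}\bB\be$. The resolvent identity gives $u=(A_\Gamma-i)(A_\Gamma-z)^{-1}C\be$, so
\[
\im(F_\Gamma(z)\be,\be)=\im(u,T_zu)=\im z\,\|u\|^2=\int_\R\frac{\im z}{|t-z|^2}\,\dd(\bM^\Gamma(t)\be,\be).
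\]
A measure is determined by its Poisson integral, so the two definitions agree.

\begin{thebibliography}{99}

\bibitem{Aronszajn}
N.~Aronszajn, \emph{On a problem of Weyl in the theory of singular Sturm--Liouville equations}, Amer.~J.~Math. \textbf{79} (1957), 597--610.

\bibitem{Donoghue}
W.F.~Donoghue, \emph{On the perturbation of spectra}, Comm.~Pure Appl.~Math. \textbf{18} (1965), 559--579.

\bibitem{Howland}
J.S.~Howland, \emph{Finite rank perturbations of singular spectra}, Proc.~Amer.~Math.~Soc. \textbf{97} (1986), 634--636.

\bibitem{JLW}
V.~Jak\v si\'c, Y.~Last, S.~Warzel, \emph{A note on extended states on the Bethe lattice}, arXiv:2609.06987 (2026).

\bibitem{Kakutani}
S.~Kakutani, \emph{On equivalence of infinite product measures}, Ann.~of Math. (2) \textbf{49} (1948), 214--224.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, Springer-Verlag, New York, 1966.

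\bibitem{Kuroda}
S.T.~Kuroda, \emph{An abstract stationary approach to perturbation of continuous spectra and scattering theory}, J.~Anal.~Math. \textbf{20} (1967), 57--117.

\bibitem{LMT}
C.~Liaw, R.T.W.~Martin, S.~Treil, \emph{Matrix-valued Aleksandrov--Clark measures and Carath\'eodory angular derivatives}, J.~Funct.~Anal. \textbf{280} (2021); arXiv:2005.02897.

\bibitem{LST}
C.~Liaw, E.~Saksman, S.~Treil, \emph{Analysis of the singular spectrum for general perturbations}, arXiv:2608.22563 (2026).

\bibitem{LT09}
C.~Liaw, S.~Treil, \emph{Rank one perturbations and singular integral operators}, J.~Funct.~Anal. \textbf{257} (2009), 1947--1975.

\bibitem{LT}
C.~Liaw, S.~Treil, \emph{Matrix measures and finite rank perturbations of self-adjoint operators}, J.~Spectr.~Theory \textbf{10} (2020), 1173--1210; arXiv:1806.08856.

\bibitem{Polt}
A.~Poltoratski, \emph{Boundary behavior of pseudocontinuable functions}, Algebra i Analiz \textbf{5} (1993), no.~2, 189--210.

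\bibitem{Simon}
B.~Simon, \emph{Spectral analysis of rank one perturbations and applications}, Mathematical Quantum Theory II, CRM Proc.~Lecture Notes \textbf{8}, Amer.~Math.~Soc., Providence, RI, 1995, 109--149.

\end{thebibliography}
\end{document}
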